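\documentclass{amsproc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Mo}{\mathbb{M}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\TCS}{\mathbf{TC}^S}
\newcommand{\TCZ}{\mathbf{TC}^\Sigma}
\newcommand{\cat}{\mathrm{cat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Price of Symmetry in Motion Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A motion planning algorithm is symmetric if exchanging the start and the goal reverses the motion. We determine, up to terms of lower order, how much this requirement can raise the topological complexity. Every connected finite polyhedron satisfies $\TC\leq\TCS\leq 2\,\TC$, and we construct closed smooth manifolds for which the ratio $\TCS/\TC$ tends to $2$ and the difference $\TCS-\TC$ tends to infinity. The same holds for the symmetrized topological complexity $\TCZ$.

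The proof combines a lower bound from equivariant $K$-theory with an existence theorem for stable sections of fibrations, derived from the Goodwillie tower. The Lusternik--Schnirelmann category of each of our manifolds is nearly equal to that of its square.
\end{abstract}

\maketitle

\section{Introduction}

A robot which moves on its own needs an algorithm that accepts a present state and a desired state and returns a motion between them. The states form a topological space $X$, and motions are elements of the space $PX$ of paths $[0,1]\to X$. Unless $X$ is contractible the output cannot depend continuously on the input, so the algorithm has to be assembled from several continuous rules. M.~Farber \cite{Far03} proposed to count these rules, using the notion of genus due to A.~S.~Schwarz \cite{Sch66}.

\begin{definition}
The {\em genus} of a fibration is the least number of open sets which cover its base and over each of which it has a section. A {\em local planner} on an open set $U\subseteq X\times X$ is a continuous map $s\co U\to PX$ such that $s(x,y)$ runs from $x$ to $y$. The {\em topological complexity} $\TC(X)$ is the least number of local planners whose domains cover $X\times X$.
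\end{definition}

For a connected polyhedron this number is tied to the Lusternik--Schnirelmann category by the inequalities
\begin{equation}\label{basic}
\cat(X)\leq\TC(X)\leq\cat(X\times X).
\end{equation}

It is natural to ask that the robot come back by the route along which it went out. This condition was first studied by Farber and M.~Grant \cite{FG07}, and it leads to the following invariants.

\begin{definition}
A local planner $s$ is {\em symmetric} if its domain is invariant under the exchange of factors and $s(y,x)(t)=s(x,y)(1-t)$. The {\em symmetrized topological complexity} $\TCZ(X)$ is the least number of symmetric local planners whose domains cover $X\times X$. The {\em symmetric topological complexity} $\TCS(X)$ is one plus the least number needed to cover the complement of the diagonal. If in the latter definition all paths have to pass through a fixed base point at time $1/2$, the resulting number is denoted $\TCS_\sigma(X)$.
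\end{definition}

The numbers $\TCS$ and $\TCS_\sigma$ come from \cite{FG07}, and the homotopy invariant $\TCZ$ is due to Basabe, Gonz\'alez, Rudyak and Tamaki \cite{BGRT}. For connected finite polyhedra one has
\begin{equation}\label{chain}
\TC(X)\leq\TCZ(X)\leq\TCS(X)\leq\TCS_\sigma(X),
\end{equation}
see \cite[Proposition 4.2]{BGRT} and \cite[Proposition 24]{FG07}.

The basic question is how far $\TCS$ can be from $\TC$. Farber and Grant found that the difference is $1$ for odd spheres, and the same is true with $\TCZ$ in place of $\TCS$, by work of Davis \cite{Dav17} and Grant \cite{Gra19}. The cohomological lower bound of \cite[Theorem 17]{FG07} never exceeds $\TC+1$, because the classes it uses are zero-divisors. A large gap appears in \cite{FG07} only after the mid-points are prescribed: the torus has $\TCS_\sigma(T^n)=2n+1$ and $\TC(T^n)=n+1$. For a real projective space of dimension above $15$, the results of Gonz\'alez and Landweber \cite{GL09} and of Farber, Tabachnikov and Yuzvinsky \cite{FTY} identify $\TCS-\TC$ with the difference between the embedding and immersion dimensions. Gonz\'alez and Landweber record examples where it is $1$ or $2$, and raise the possibility that it is unbounded \cite[Section 3]{GL09}. To our knowledge no family of spaces of any kind was known on which $\TCS-\TC$ is unbounded.

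In this paper we show that symmetry alone can almost double the complexity, and that it can never do worse. In Section \ref{seccomp} we observe that $\TCS(X)\leq 2\,\TC(X)$, and we state the main result, Theorem \ref{main}. It provides for every $k\geq 3$ a closed smooth manifold $W$ with
$$
\TC(W)\leq\Big(1+\frac2k\Big)n,\qquad \TCS(W)\geq\TCZ(W)>\Big(2-\frac2k\Big)n,
$$
where $n=k^5+k^4$.

The source of the gap is elementary. If a map of spheres has degree $d$, then its smash square has degree $d^2$, but on the fixed set of the exchange of factors it still has degree $d$. Modulo a suitable power of $2$ the first number vanishes and the second does not. In Section \ref{secK} we turn the second fact into a lower bound for $\TCZ(X)$, valid when $X$ maps to a closed hyperbolic $n$-manifold with non-zero degree modulo a power of $2$, in a stable sense. The bound is close to $2n$ as long as the degree is not too divisible by $2$.

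To exploit the first fact we have to make the obstructions to motion planning both divisible by, and annihilated by, powers of $2$, starting in a dimension far below $n$. Section \ref{secstable}, which does not involve motion planning, shows that this can be done at a controlled cost in the degree. In Section \ref{secproof} we use this to construct the manifolds and to estimate the category of their squares.

{\em Throughout, $G$ is the group of order two, acting on squares by exchanging the factors. Genus, category and all complexities are unreduced, as in \cite{FG07}, so that they equal $1$ for a point. The exponent of $2$ in a non-zero integer $d$ is written $\nu(d)$.}

\section{Comparison of complexities}\label{seccomp}

We begin with the construction which underlies the classical product inequality for category (see \cite{CLOT}).

\begin{lemma}\label{covers}
Let $f_1,\dots,f_a$ and $g_1,\dots,g_b$ be partitions of unity on a space $Z$, subordinate to open covers $\{U_i\}$ and $\{V_j\}$. For non-empty sets $S\subseteq\{1,\dots,a\}$ and $T\subseteq\{1,\dots,b\}$ put
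$$
O(S,T)=\Big\{z\ \Big|\ \min_{(i,j)\in S\times T}f_i(z)g_j(z)>\max_{(i,j)\notin S\times T}f_i(z)g_j(z)\Big\},
$$
an empty maximum being $0$. These open sets cover $Z$, and $O(S,T)\subseteq U_i\cap V_j$ for all $(i,j)\in S\times T$. For each of the $a+b-1$ possible values of $|S|+|T|$, the sets $O(S,T)$ with this value are pairwise disjoint.
\end{lemma}

\begin{proof}
A point $z$ lies in $O(S,T)$ if $S$ and $T$ are the sets of indices at which $f_i(z)$ and $g_j(z)$ are largest. The inclusion holds since $f_ig_j>0$ on $O(S,T)$. If two distinct pairs have the same value of $|S|+|T|$, then neither of the two products $S\times T$ contains the other, and the defining inequalities are incompatible.
\end{proof}

\begin{proposition}\label{upper}
For every connected finite polyhedron $X$,
$$
\TCZ(X)\leq\TCS(X)\leq\TCS_\sigma(X)\leq 2\,\cat(X)\leq 2\,\TC(X).
$$
\end{proposition}

\begin{proof}
By (\ref{basic}) and (\ref{chain}) only the third inequality needs proof. Let $a=\cat(X)$. Choose an open cover $U_1,\dots,U_a$ of $X$, paths $\gamma_i(x)$ from $x$ to the base point depending continuously on $x\in U_i$, and a subordinate partition of unity $\{f_i\}$. Apply Lemma \ref{covers} to the partitions $\{f_i(x)\}$ and $\{f_j(y)\}$ on $X\times X$. The exchange of factors carries $O(S,T)$ onto $O(T,S)$. On $O(S,T)$ let $s(x,y)$ be $\gamma_{\min S}(x)$ followed by the reverse of $\gamma_{\min T}(y)$, both at double speed. Grouping the sets according to $|S|+|T|$ we get $2a-1$ symmetric local planners, all of whose paths are at the base point at time $1/2$.
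\end{proof}

Our main result says that the factor $2$ cannot be lowered, even for the smallest of the three symmetric invariants.

\begin{theorem}\label{main}
Let $k\geq 3$ and $n=k^5+k^4$. There is a closed, connected, stably parallelizable smooth manifold $W=W_k$ of dimension $2n+1$ such that
$$
\TC(W)\leq\cat(W\times W)\leq\Big(1+\frac2k\Big)n\qquad\mbox{and}\qquad
\TCZ(W)>\Big(2-\frac2k\Big)n .
$$
\end{theorem}

The proof is given in Section \ref{secproof}, after the preparations of the next two Sections. Here we draw two consequences.

\begin{corollary}\label{price}
Let $s(t)$ be the largest value of $\TCS(X)$ among connected finite polyhedra with $\TC(X)\leq t$. Then
$$
2t-O(t^{4/5})\leq s(t)\leq 2t\qquad\mbox{as } t\to\infty .
$$
The same estimates hold for $\TCZ$ and for $\TCS_\sigma$, and they remain valid if $X$ ranges only over closed connected smooth manifolds.
\end{corollary}

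\begin{proof}
The upper bound is Proposition \ref{upper}. Theorem \ref{main} gives $\TC(W_k)\leq t_k=k^3(k+1)(k+2)$ and $\TCZ(W_k)>2k^5-2k^3$. For large $t$ choose $k$ with $t_k\leq t<t_{k+1}$. Then $t=k^5+O(k^4)$, and the lower bound follows.
\end{proof}

\begin{corollary}\label{square}
For every $\delta>0$ there are closed manifolds $W$ of arbitrarily large category with $\cat(W\times W)<(1+\delta)\,\cat(W)$.
\end{corollary}

\begin{proof}
By Proposition \ref{upper} we have $\cat(W_k)\geq\frac12\TCZ(W_k)>(1-\frac1k)n$.
\end{proof}

Spaces for which the product inequality for $\cat(X\times X)$ is strict were known before; see Roitberg \cite{Roi01} and the references given there. Since $\cat(X\times X)\geq\cat(X)$ for all $X$, the failure in Corollary \ref{square} is asymptotically the greatest possible.

\begin{remark}
The manifolds $W_k$ have infinite fundamental group and are not aspherical. Our methods do not decide whether $\TCS-\TC$ is bounded on simply connected spaces, on aspherical spaces, or on real projective spaces.
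\end{remark}

\section{A lower bound from $K$-theory}\label{secK}

Let $\Sp$ be the sphere spectrum. For a positive integer $Q$ define the Moore spectrum $\Mo_Q$, with cells in dimensions $-1$ and $0$, by the cofibre sequence
$$
\Mo_Q\stackrel{p}{\longrightarrow}\Sp\stackrel{Q}{\longrightarrow}\Sp .
$$
In this Section $B=\Hy/\pi$ is a closed connected oriented hyperbolic manifold of even dimension $n$, where $\Hy$ is hyperbolic $n$-space. We fix a map $c\co B\to S^n$ of degree one, and regard it also as a pointed map $B_+\to S^n$.

\begin{definition}
A map $\varphi\co X\to B$ {\em carries degree $d$ modulo $Q$} if there is a map of spectra $\mu\co\Sigma^n\Mo_Q\to\Sigma^\infty X_+$ whose composite with $c\varphi$ is $d\cdot\Sigma^np\co\Sigma^n\Mo_Q\to\Sigma^n\Sp$.
\end{definition}

The aim of this Section is the following estimate.

\begin{theorem}\label{lower}
Let $X$ be a connected finite polyhedron and $Q$ a power of $2$. Suppose that $\varphi\co X\to B$ carries degree $d$ modulo $Q$, where $Q$ does not divide $d$ and $2\nu(d)+4\leq n$. Then
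$$
\TCZ(X)>2n-2\nu(d)-4 .
$$
\end{theorem}

The first step converts symmetric planners into a bound on dimension. It is an equivariant version of arguments used for the topological complexity of groups by Farber, Grant, Lupton and Oprea \cite{FGLO} and, in the hyperbolic case, by Dranishnikov \cite{Dra20}.

\begin{lemma}\label{compress}
If $\TCZ(X)\leq N$ and $N\geq n$, then for any $\varphi\co X\to B$ the map $\varphi\times\varphi$ factors up to $G$-homotopy through a $G$-CW complex of dimension at most $N$.
\end{lemma}

\begin{proof}
Let $\tilde X\to X$ be the principal $\pi$-bundle induced by $\varphi$ and let $\tilde\varphi\co\tilde X\to\Hy$ cover $\varphi$. The wreath product $\Gamma=(\pi\times\pi)\rtimes G$ acts on $\tilde X\times\tilde X$ and on $\Hy\times\Hy$. It also acts on the set $\pi$: the pair $(a,b)$ sends $g$ to $agb^{-1}$, and the generator of $G$ sends $g$ to $g^{-1}$. Hence it acts on the $(N-1)$-dimensional simplicial complex $K$ whose simplices are the non-empty subsets of $\pi$ with at most $N$ elements.

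Take symmetric local planners $s_1,\dots,s_N$ whose domains $U_i$ cover $X\times X$, and a $G$-invariant partition of unity $\{f_i\}$ with $\mathrm{supp}(f_i)\subseteq U_i$. Suppose that $(\tilde x,\tilde y)$ lies over $(x,y)\in U_i$. The lift of $s_i(x,y)$ which starts at $\tilde x$ ends at $g\tilde y$ for a unique $g=g_i(\tilde x,\tilde y)\in\pi$. The function $g_i$ is locally constant. It commutes with the action of $\pi\times\pi$, and also with that of $G$ because $s_i$ is symmetric. We obtain a $\Gamma$-map
$$
\tilde X\times\tilde X\to\Hy\times\Hy\times K,\qquad
(\tilde x,\tilde y)\mapsto\Big(\tilde\varphi(\tilde x),\ \tilde\varphi(\tilde y),\ \sum_if_i(x,y)\,g_i(\tilde x,\tilde y)\Big).
$$
Thus $\varphi\times\varphi$ factors equivariantly through $(\Hy\times\Hy\times K)/(\pi\times\pi)$. It remains to show that $\Hy\times\Hy\times K$ is $\Gamma$-homotopy equivalent to a $\Gamma$-CW complex of dimension at most $N$.

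The barycentric subdivision of $K$ is a $\Gamma$-CW complex. The original vertices form one orbit. The stabilizer of the vertex $1$ is the product of $G$ with the diagonal copy of $\pi$. Moving two points along the geodesic towards their mid-point deforms $\Hy\times\Hy$ onto its $n$-dimensional diagonal, equivariantly for this stabilizer.

Let $\Lambda$ be the stabilizer of any other cell. It preserves a finite subset of $\pi$ containing two elements $g\neq g'$. So it has a subgroup of finite index which lies in $\pi\times\pi$ and fixes both. If $(a,b)$ belongs to this subgroup, then $b=g^{-1}ag$ and $a$ commutes with $g'g^{-1}$. Non-trivial elements of $\pi$ have cyclic centralizers, so $\Lambda$ is virtually cyclic. Now $\Lambda$ acts properly and isometrically on $\Hy\times\Hy$, and its finite subgroups have non-empty convex fixed sets. Hence $\Hy\times\Hy$ is a classifying space for proper actions of $\Lambda$. Such a space is unique up to $\Lambda$-homotopy equivalence, and for a virtually cyclic group a point or a line is a model (see \cite{Luc05}).

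The space $\Hy\times\Hy\times K$ is built by attaching a piece $\Gamma\times_\Lambda(\Hy\times\Hy\times D^j)$ for each orbit of $j$-cells with stabilizer $\Lambda$, where $j\leq N-1$. By induction on $j$, replace $\Hy\times\Hy$ in each piece by the smaller model just found and make the attaching map cellular. This preserves the $\Gamma$-homotopy type and gives a complex of dimension at most $\max(n,N)=N$.
\end{proof}

For the second step we use complex $G$-equivariant $K$-theory \cite{Seg68}. Write $R(G)=\Z[\chi]/(\chi^2-1)$, where $\chi$ is the sign character, and let $\rho=1+\chi$ be the regular representation. Every complex representation $V$ has a Bott class $\lambda_V\in\tilde K_G(S^V)$. These classes are multiplicative, and for a compact pointed $G$-space $A$ multiplication by $\lambda_V$ is an isomorphism of $R(G)$-modules $\tilde K_G(A)\to\tilde K_G(S^V\wedge A)$. The restriction of $\lambda_{V+t\chi}$ to $S^V$ is $(1-\chi)^t\lambda_V$. If $G$ acts trivially on $A$ then $\tilde K_G(A)=\tilde K(A)\otimes R(G)$. Note that $S^{2j}\wedge S^{2j}=S^{j\rho}$ as a $G$-space.

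Let $R=S^1\cup_Qe^2$ be the Moore space, so that $\tilde K(R)=\Z/Q$. Let $h\co R\to S^2$ be the map which collapses $S^1$, followed by a map of degree $d$.

\begin{lemma}\label{moore}
If $Q$ is a power of $2$ not dividing $d$ and $t=\nu(d)+2$, then the class $(h\wedge h)^*\lambda_\rho\in\tilde K_G(R\wedge R)$ is not divisible by $(1-\chi)^t$.
\end{lemma}

\begin{proof}
Restrict the class to the diagonal $R\subseteq R\wedge R$. There $h\wedge h$ is $h$ followed by the inclusion of the fixed set $S^2\subseteq S^\rho$. So the restriction is
$$
d\,(1-\chi)\in\tilde K_G(R)=(\Z/Q)[\chi]/(\chi^2-1).
$$
The ideal generated by $(1-\chi)^t$ consists of the integer multiples of $2^{t-1}(1-\chi)$. Since $2^{t-1}$ divides $Q$ but not $d$, this ideal does not contain $d(1-\chi)$.
\end{proof}

This is a mod $Q$ form of the computation by which Landweber \cite{Lan69} bounded the fixed point degrees of equivariant maps between spheres. Its connection with the root invariant is explained in \cite{BG95}.

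\begin{proof}[Proof of Theorem \ref{lower}]
Put $t=\nu(d)+2$ and $N=2n-2t\geq n$, and suppose that $\TCZ(X)\leq N$. Let $f=c\varphi\co X_+\to S^n$ and $V=\frac n2\rho$, and consider
$$
f\wedge f\co(X\times X)_+\to S^V .
$$
The sphere $S^V$ is obtained from its fixed set $S^n$ by attaching one free orbit of cells in each dimension from $n+1$ to $2n$, and its $N$-skeleton is $S^{V-t\chi}$. By Lemma \ref{compress} and equivariant cellular approximation, $f\wedge f$ is $G$-homotopic to a map into this skeleton. Therefore $(f\wedge f)^*\lambda_V$ is divisible by $(1-\chi)^t$.

Identify $\Sigma^\infty R$ with $\Sigma^2\Mo_Q$ so that $h$ corresponds to $d\cdot\Sigma^2p$. For large $j$ the map $\mu$ is represented by a map of spaces $\mu'\co\Sigma^{2j+n-2}R\to\Sigma^{2j}X_+$ with $\Sigma^{2j}f\circ\mu'\simeq\Sigma^{2j+n-2}h$. The smash squares of homotopic maps are $G$-homotopic, so
$$
\lambda_{V+(j-1)\rho}\cdot(h\wedge h)^*\lambda_\rho=(\mu'\wedge\mu')^*\big(\lambda_{j\rho}\cdot(f\wedge f)^*\lambda_V\big).
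$$
The right hand side is divisible by $(1-\chi)^t$. By Bott periodicity so is $(h\wedge h)^*\lambda_\rho$, which contradicts Lemma \ref{moore}.
\end{proof}

\section{Stable sections}\label{secstable}

Any cohomology class can be made divisible, or of finite order, by pulling it back to the total space of a suitable fibration. In this Section we show that these fibrations have stable sections whose degrees can be estimated.

By a {\em local system} on a CW complex $Z$ we mean a parametrized spectrum, that is, a functor from the fundamental $\infty$-groupoid of $Z$ to the $\infty$-category of spectra \cite{Lur17}. Smash products, fibres and cofibres are formed pointwise, and a spectrum is identified with the corresponding constant local system. We call $A$ {\em $a$-connective} if $\pi_i(A_z)=0$ for all $z\in Z$ and $i<a$. Let $H(Z;A)$ be the group of homotopy classes of maps of local systems $\Sp\to A$. By induction over the cells,
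\begin{equation}\label{vanish}
H(Z;A)=0\quad\mbox{if $A$ is $a$-connective and $\dim Z<a$.}
\end{equation}
Pull-backs of local systems and of classes keep their names when no confusion can arise.

A fibration $F\to Z$ gives a local system $\Sp[F]$ with values $\Sigma^\infty(F_z)_+$. Collapsing each fibre to a point gives a map $\eps\co\Sp[F]\to\Sp$.

\begin{definition}
The {\em Euler class} $e(F)\in H(Z;C(F))$ is defined by the cofibre sequence
$$
\Sp[F]\stackrel{\eps}{\longrightarrow}\Sp\stackrel{e(F)}{\longrightarrow}C(F).
$$
\end{definition}

If the fibres of $F$ are $(a-2)$-connected then $C(F)$ is $a$-connective.

In the other direction, let $T\to\Sp$ be a spectrum over $\Sp$. We write $P(T)$ for the homotopy fibre of $\Omega^\infty T\to\Omega^\infty\Sp$ over the point $1$. The functor $P$ is right adjoint to $Y\mapsto(\Sigma^\infty Y_+\to\Sp)$. Applied pointwise, it turns a local system over $\Sp$ into a fibration. The next lemma collects standard properties of the Euler class (compare \cite{CJ98}).

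\begin{lemma}\label{euler}
Let $F$ and $F'$ be fibrations over $Z$.
\begin{enumerate}
\item A class $\alpha\in H(Z;A)$ pulls back to zero on the total space $F$ if and only if it factors through $e(F)\co\Sp\to C(F)$.
\item The fibrewise join satisfies $C(F*F')=C(F)\wedge C(F')$ and $e(F*F')=e(F)\wedge e(F')$.
\item If the fibres of $F$ are $(a-2)$-connected, $a\geq3$, $\dim Z\leq 2a-3$ and $e(F)=0$, then $F$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H(F;A)$ is that of homotopy classes of maps $\Sp[F]\to A$ over $Z$, and the pull-back of $\alpha$ corresponds to $\alpha\circ\eps$.

(2) The join is the homotopy pushout of $F\leftarrow F\times_ZF'\to F'$. Hence its map $\eps$ is the pushout product of the maps $\eps$ for $F$ and $F'$, whose cofibre is the smash product of the cofibres.

(3) Since $e(F)=0$, the map $\eps$ has a right inverse, which is a section of $P(\Sp[F])$. On fibres the unit $F\to P(\Sp[F])$ is the stabilization $F_z\to\Omega^\infty\Sigma^\infty F_z$. This is $(2a-3)$-connected by Freudenthal's theorem, so the section lifts to $F$.
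\end{proof}

Let $\Sp/q$ be the cofibre of $q\co\Sp\to\Sp$. We shall use the classical fact that $q$ annihilates the identity of $\Sp/q$ when $4$ divides $q$ (see \cite{AT65}). Put
$$
c_k=\prod_{j=2}^k(j!)^{j-1}.
$$

\begin{theorem}\label{sections}
Let $k,r\geq2$, let $Z$ be a CW complex of dimension at most $(k+1)(r-1)$, let $A$ be an $r$-connective local system on $Z$, and let $\beta\in H(Z;A)$.
\begin{enumerate}
\item[(a)] For every positive multiple $q$ of $4$ there are a fibration $P\to Z$ with $(r-2)$-connected fibres, on whose total space $\beta$ is divisible by $q$, and a map $s\co\Sp\to\Sp[P]$ with $\eps\circ s=c_k\,q^k$.
\item[(b)] For every positive integer $Q$ there are a fibration $P\to Z$ with $(r-2)$-connected fibres, on whose total space $Q\beta=0$, and a map $s\co\Mo_Q\to\Sp[P]$ with $\eps\circ s=2^{k-1}c_k\cdot p$.
\end{enumerate}
\end{theorem}

What matters for us is that $c_k$ does not depend on $r$, $q$ or $Q$. Ordinary obstruction theory would cost a factor for every dimension between $r$ and $\dim Z$. We use instead the Goodwillie tower \cite{Goo03} of the functor
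$$
\Phi(T)=\Sigma^\infty P(T)_+
$$
on spectra over $\Sp$, of which only $k$ stages are relevant. It consists of functors $\Phi_j$ and natural maps
$$
\Phi(T)\to\cdots\to\Phi_j(T)\to\Phi_{j-1}(T)\to\cdots\to\Phi_0(T)=\Sp
$$
with composite $\eps$. If $V$ denotes the fibre of $T\to\Sp$, the following statements hold.

\begin{enumerate}
\item[(G1)] The fibre of $\Phi_j(T)\to\Phi_{j-1}(T)$ is the homotopy orbit spectrum $D_j(V)=(V^{\wedge j})_{h\Sigma_j}$.
\item[(G2)] $\Phi_1(T)\simeq T$ over $\Sp$.
\item[(G3)] If $V$ is $a$-connective with $a\geq1$, then the fibre of $\Phi(T)\to\Phi_k(T)$ is $(k+1)a$-connective.
\end{enumerate}

On pointed objects $T=\Sp\vee V$ we have $\Phi(T)=\Sigma^\infty(\Omega^\infty V)_+$, and these are the well known properties of the tower of $\Sigma^\infty\Omega^\infty$ (see \cite{AK02}). The general case reduces to this one as follows. The functor $V\mapsto\Sp\vee V$ preserves pushouts and the final object, so restriction along it commutes with forming the tower. Restriction to pointed objects is moreover an equivalence on the $\infty$-categories of $j$-homogeneous functors for $j\geq1$ (\cite[Section 6.1.2]{Lur17}; compare \cite[Section 4]{Goo03}). The two sides of (G1) are $j$-homogeneous functors of $T$ which agree on pointed objects, so they agree. The counit $\Phi(T)\to T$ induces a map $\Phi_1(T)\to T$ over $\Sp$. On fibres over $\Sp$ this is a map of $1$-homogeneous functors which is an equivalence on pointed objects, and (G2) follows. In (G3) the map $T\to\Sp$ has a right inverse because $\pi_{-1}V=0$, so $T$ is already of the form $\Sp\vee V$.

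\begin{proof}[Proof of Theorem \ref{sections}]
We treat both parts together, using a cofibre sequence $L\stackrel{\theta}{\to}\Sp\stackrel{\eta}{\to}E$ and an integer $w$:
$$
\begin{array}{lllll}
\mbox{(a)} & L=\Sp, & \theta=q, & E=\Sp/q, & w=q;\\[2pt]
\mbox{(b)} & L=\Mo_Q, & \theta=p, & E=\Sp\ \ (\eta=Q), & w=2.
\end{array}
$$
Let $T$ be the fibre of the map of local systems
$$
\Sp\stackrel{\eta}{\longrightarrow}E\stackrel{1\wedge\beta}{\longrightarrow}E\wedge A,
$$
and let $P=P(T)$, so that $\Sp[P]=\Phi(T)$. The fibre of $T\to\Sp$ is $\Sigma^{-1}E\wedge A$, which is $(r-1)$-connective. Hence $P\to Z$ has $(r-2)$-connected fibres. Since $\eps\co\Sp[P]\to\Sp$ factors through $T$, the class $\eta\wedge\beta$ vanishes on $P$. This says that $\beta$ is divisible by $q$ in case (a), and that $Q\beta=0$ in case (b). We have to find $s\co L\to\Phi(T)$ with $\eps\circ s=w^{k-1}c_k\,\theta$.

Consider first the single spectrum $L$, viewed over $\Sp$ by means of $\theta$. The fibre of $\theta$ is $V=\Sigma^{-1}E$. We try to lift the identity $L\to L\simeq\Phi_1(L)$ up the tower. By (G1), the obstruction to lifting a map $L\to\Phi_{j-1}(L)$ to $\Phi_j(L)$ lies in
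\begin{equation}\label{obstruction}
[L,\Sigma D_j(V)]=\pi_{-1}\big((L^\vee\wedge V^{\wedge j})_{h\Sigma_j}\big),
\end{equation}
where $L^\vee$ is the Spanier--Whitehead dual of $L$, with trivial action. Now $L^\vee$ is $0$-connective and $V^{\wedge j}$ is $(-j)$-connective. So the homotopy orbit spectral sequence filters the group (\ref{obstruction}) by subquotients of
$$
H_i\big(\Sigma_j;\ \pi_{-1-i}(L^\vee\wedge V^{\wedge j})\big),\qquad 0\leq i\leq j-1 .
$$
The $j-1$ groups with $i>0$ are annihilated by $j!$. For $j\geq2$ the group with $i=0$ is annihilated by $w$. Indeed, in case (a) the identity of $V$ is annihilated by $q$. In case (b) we have $V=\Sigma^{-1}\Sp$, so a transposition acts by $-1$. Thus (\ref{obstruction}) is annihilated by $w\,(j!)^{j-1}$. Multiplying by these numbers for $j=2,\dots,k$ in turn, we get a map $L\to\Phi_k(L)$ whose projection to $\Sp$ is $w^{k-1}c_k\,\theta$.

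Since $L$ is the fibre of $\eta$, the definition of $T$ provides a map of local systems $L\to T$ over $\Sp$. Hence we have a map of local systems
$$
L\to\Phi_k(L)\to\Phi_k(T)
$$
lying over $w^{k-1}c_k\,\theta$. Let $A'$ be the fibre of $\Phi(T)\to\Phi_k(T)$, which is $(k+1)(r-1)$-connective by (G3). The obstruction to lifting our map to $\Phi(T)$ lies in $H(Z;L^\vee\wedge\Sigma A')$, and this group is zero by (\ref{vanish}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Fix $k\geq3$ and set
$$
r=k^4+1,\quad n=(k+1)(r-1),\quad q=2^{k^3},\quad Q=q^{k+1},\quad d=2^{k-1}c_k^2\,q^k .
$$
Then $n=k^5+k^4$ is even, and $\nu(Q)=k^4+k^3=n/k$. Since $\nu(j!)\leq j-1$,
\begin{equation}\label{valuation}
\nu(d)\leq k^4+(k-1)+2\sum_{i=1}^{k-1}i^2\leq k^4+k+\tfrac23k^3\leq\frac nk-2 .
\end{equation}

Closed hyperbolic manifolds exist in all dimensions at least $2$, by Borel \cite{Bor63}, and each has a stably parallelizable finite cover, by Sullivan \cite{Sul79}. So we may choose a closed connected stably parallelizable hyperbolic $n$-manifold $B=\Hy/\pi$. The Pontryagin--Thom construction gives a map $\Sigma^n\Sp\to\Sigma^\infty B_+$ whose composite with $c$ has degree one. Most of the work goes into the following statement.

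\begin{theorem}\label{complex}
There are a connected finite polyhedron $X$ of dimension at most $n$ and a map $\varphi\co X\to B$ such that
\begin{enumerate}
\item $\varphi$ induces isomorphisms on $\pi_i$ for $i\leq r-3$;
\item $\varphi$ carries degree $d$ modulo $Q$;
\item the universal covering of $X\times X$ has genus at most $(k+3)r-1$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first cuts the fibrations of Theorem \ref{sections} down to finite size.

\begin{lemma}\label{finite}
Let $Z$ be a connected finite polyhedron and $P\to Z$ a fibration with $(r-2)$-connected fibres. Let $L$ be $\Sp$ or $\Mo_Q$. Every map $\Sigma^nL\to\Sigma^\infty P_+$ factors through $\Sigma^\infty Z'_+$ for some connected finite polyhedron $Z'$ of dimension at most $n$ and some map $Z'\to P$, such that $Z'\to Z$ induces isomorphisms on $\pi_i$ for $i\leq r-3$.
\end{lemma}

\begin{proof}
There is a section of $P$ over the skeleton $Z^{(r-2)}$, and it is an $(r-2)$-connected map $Z^{(r-2)}\to P$. So $P$ has a CW approximation obtained from $Z^{(r-2)}$ by attaching cells of dimension at least $r-1$. The spectrum $\Sigma^nL$ is finite, with cells of dimension at most $n$. Hence the given map factors through a finite subcomplex of the $n$-skeleton, which we may take to contain $Z^{(r-2)}$. This subcomplex has the required homotopy groups, and it is homotopy equivalent to a finite polyhedron of the same dimension.
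\end{proof}

Let $J=\pi^{*r}$ be the join of $r$ copies of the discrete set $\pi$. It is an $(r-2)$-connected free $\pi$-complex of dimension $r-1$. The join of $m$ copies of $J\times J$ has dimension about $2mr$. The second lemma removes nearly half of this, by means of the Alexander--Whitney approximation to the diagonal of a simplex.

\begin{lemma}\label{AW}
There is a $(\pi\times\pi)$-map from $(J\times J)^{*m}$ to a free $(\pi\times\pi)$-CW complex of dimension at most $(m+1)r-2$.
\end{lemma}

\begin{proof}
Given join coordinates $t_1,\dots,t_m$, cut $[0,1]$ into consecutive intervals $I_1,\dots,I_m$ of these lengths. Let $t_i'$ and $t_i''$ be twice the lengths of $I_i\cap[0,\frac12]$ and $I_i\cap[\frac12,1]$. Both vanish when $t_i=0$, so the formula
$$
\sum_it_i\,(x_i,y_i)\longmapsto\Big(\sum_it_i'\,x_i,\ \sum_it_i''\,y_i\Big)
$$
defines an equivariant map into the free complex $J^{*m}\times J^{*m}$. There is at most one $i$ for which both $t_i'$ and $t_i''$ are positive. Hence every point of the image lies in a product of two simplices having at most $(m+1)r$ vertices between them, that is, in the skeleton of dimension $(m+1)r-2$.
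\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Note first that a map of local systems $s\co L\to\Sp[P]$ over $Z$, such that $\eps\circ s$ is a constant map $\theta\co L\to\Sp$, induces on homotopy colimits a map of spectra
$$
L\wedge\Sigma^\infty Z_+\to\Sigma^\infty P_+
$$
whose projection to $\Sigma^\infty Z_+$ is $\theta\wedge1$.

Let $F=\Hy\times_\pi J\to B$. Then $C(F)$ is $r$-connective, and we apply Theorem \ref{sections}(a) to $\beta=e(F)$. Compose the resulting map $\Sigma^\infty B_+\to\Sigma^\infty P_+$ with the Pontryagin--Thom map, and use Lemma \ref{finite}. We obtain a finite polyhedron $Y$ of dimension at most $n$, a map $Y\to B$, and a map $\mu_0\co\Sigma^n\Sp\to\Sigma^\infty Y_+$ whose composite to $\Sigma^n\Sp$ has degree $c_kq^k$. Moreover
\begin{equation}\label{divisible}
e(F)\mbox{ is divisible by $q$ on $Y$.}
\end{equation}

Next let $D\to Y$ be the inclusion of the skeleton $Y^{(r-1)}$, converted into a fibration. Its fibres are $(r-2)$-connected, so we may apply Theorem \ref{sections}(b) to $\beta=e(D)$. Compose the resulting map out of $\Mo_Q\wedge\Sigma^\infty Y_+$ with $1\wedge\mu_0$, and use Lemma \ref{finite} again. We obtain a finite polyhedron $X$ of dimension at most $n$, a map $X\to Y$, and a map $\mu\co\Sigma^n\Mo_Q\to\Sigma^\infty X_+$ whose composite to $\Sigma^n\Sp$ is $(2^{k-1}c_k)(c_kq^k)\,\Sigma^np=d\cdot\Sigma^np$. Moreover
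\begin{equation}\label{torsion}
Q\,e(D)=0\mbox{ on $X$.}
\end{equation}
The composite $\varphi\co X\to Y\to B$ has properties (1) and (2).

To prove (3), consider the bundle $F\times F\to B\times B$ with fibre $J\times J$. Write $C=C(F\times F)$, which is $r$-connective, and $e=e(F\times F)$. We claim that $e$ is divisible by $q$ on $Y\times Y$. Let $\eta\co\Sp\to\Sp/q$ be the inclusion of the bottom cell. The Euler class of a fibration $F'$ is divisible by $q$ if and only if $\eta\wedge e(F')=0$. This happens if and only if $\eta$ lifts along
$$
1\wedge\eps\co\Sp/q\wedge\Sp[F']\to\Sp/q .
$$
By (\ref{divisible}) there is such a lift for $F$ over $Y$. Its external square is a map $\Sp\to\Sp/q\wedge\Sp/q\wedge\Sp[F\times F]$ over $Y\times Y$ which lifts $\eta\wedge\eta$. Since $q$ annihilates $\Sp/q$, the map $\eta\wedge1\co\Sp/q\to\Sp/q\wedge\Sp/q$ has a left inverse. Composing with it gives a lift of $\eta$, as claimed. So $e=qu$ for some $u\in H(Y\times Y;C)$.

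Put $m=k+2$. The local system $C^{\wedge m}$ is $mr$-connective, and
$$
\dim\big(Y^{(r-1)}\times Y\big)\leq n+r-1<mr .
$$
By (\ref{vanish}) the class $u^{\wedge m}$ vanishes on $Y^{(r-1)}\times Y$, and so on the total space of $D\times Y\to Y\times Y$. By Lemma \ref{euler}(1) it factors through the Euler class of this fibration, which is $e(D)$ pulled back from the first factor. It follows from (\ref{torsion}) that $Q\,u^{\wedge m}=0$ on $X\times X$. As $Q$ divides $q^m$, we conclude that
$$
e^{\wedge m}=q^m\,u^{\wedge m}=0\quad\mbox{on }X\times X .
$$

By Lemma \ref{euler}(2), this class is the Euler class of the bundle over $X\times X$ with fibre $(J\times J)^{*m}$ associated with the universal covering. The fibre is $(mr-2)$-connected and $\dim(X\times X)\leq2n\leq2mr-3$. So the bundle has a section, by Lemma \ref{euler}(3). A section is the same as a $(\pi\times\pi)$-map $\tilde X\times\tilde X\to(J\times J)^{*m}$. By Lemma \ref{AW}, the universal covering of $X\times X$ is therefore induced from a covering of a CW complex of dimension at most $(m+1)r-2$. The genus of a covering exceeds the dimension of its base by at most one \cite{Sch66}, and (3) follows.
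\end{proof}

\begin{remark}
Property (3) is a torsion phenomenon. The bundle $F$ has a section over $D$, so on $X$ the class $e(F)$ is both divisible by $q$ and annihilated by $Q$. Consequently $\varphi$ is zero on cohomology in degrees $\geq r$ for all local coefficient systems over a field, although it is non-zero on $H^n(B;\Z/Q)$. Product formulae over fields, as in \cite[Section 6]{DD23}, thus say nothing about $\varphi\times\varphi$ in high degrees. The reader should be warned that the integral formula also stated there is not compatible with Theorem \ref{complex}.
\end{remark}

To pass from the genus of the universal covering to the category we use an estimate of a type due to Dranishnikov \cite{Dra10} and to Oprea and Strom \cite{OS11}. We include the short proof.

\begin{lemma}\label{mixing}
Let $Z$ be a connected finite polyhedron whose universal cover $\tilde Z$ is $\ell$-connected. If $\tilde Z\to Z$ has genus at most $a$, then
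$$
\cat(Z)\leq a+\Big\lfloor\frac{\dim Z}{\ell+1}\Big\rfloor .
$$
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_a$ be open sets covering $Z$, over each of which $\tilde Z$ has a section. Split $\{0,\dots,\dim Z\}$ into $b=\lfloor\dim Z/(\ell+1)\rfloor+1$ blocks of size at most $\ell+1$. In the barycentric subdivision of $Z$, let $V_j$ be the union of the open stars of the barycentres of those simplices whose dimension lies in the $j$-th block. The sets $V_j$ cover $Z$, and each deformation retracts to a subcomplex of dimension at most $\ell$. So the preimage of $V_j$ is null-homotopic in $\tilde Z$. The inclusion of $U_i\cap V_j$ into $Z$ factors through this preimage, hence is null-homotopic. Lemma \ref{covers} now gives a cover of $Z$ by $a+b-1$ open sets, each a disjoint union of open sets which are null-homotopic in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed the polyhedron $X$ of Theorem \ref{complex} piecewise linearly in $\R^{2n+2}$, and let $W$ be the boundary of a smooth regular neighbourhood. This is a closed stably parallelizable manifold of dimension $2n+1$. Since $X$ has codimension at least $n+2$, general position shows that the projection $W\to X$ is $(n+1)$-connected. In particular $W$ is connected with fundamental group $\pi$, its universal cover is $(r-3)$-connected, and $W\to X$ has a right homotopy inverse.

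By the last property the composite $W\to X\to B$ carries degree $d$ modulo $Q$. Inequality (\ref{valuation}) shows that $Q$ does not divide $d$ and that $2\nu(d)+4\leq2n/k\leq n$. Hence Theorem \ref{lower} applies and gives
$$
\TCZ(W)>2n-2\nu(d)-4\geq\Big(2-\frac2k\Big)n .
$$

The universal covering of $W\times W$ is induced from that of $X\times X$, so its genus is at most $(k+3)r-1=n+2k^4+k+2$. We apply Lemma \ref{mixing} with $\ell+1=r-2=k^4-1$. We have
$$
\dim(W\times W)=4n+2=(4k+4)(k^4-1)+(4k+6),
$$
and $4k+6<k^4-1$. Therefore
$$
\cat(W\times W)\leq n+2k^4+5k+6\leq n+2k^4+2k^3=\Big(1+\frac2k\Big)n .
$$
Together with (\ref{basic}) this proves the theorem.
\end{proof}

\end{document}
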